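# A short proof of the Glöckner–Willis theorems on totally disconnected contraction groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glöckner and Willis classified the simple totally disconnected, locally compact contraction groups. They also proved that every totally disconnected, locally compact contraction group is the direct product of a torsion group and finitely many nilpotent $p$-adic Lie groups. We deduce both theorems from one elementary dichotomy: a non-trivial contraction group maps onto a shift if it has a non-trivial finite quotient, and has non-trivial centre otherwise. The proof needs no composition series, analytic pro-$p$ groups or algebraic groups.

## 1. Introduction

A *contraction group* is a totally disconnected, locally compact group $G$ with a bicontinuous automorphism $\alpha$ such that $\alpha^n(x)\to1$ for every $x\in G$. We write $\alpha$ for the automorphism of every contraction group that occurs.

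A *morphism* is a continuous homomorphism commuting with $\alpha$. A subgroup $H$ is *stable* if $\alpha(H)=H$. Closed stable subgroups, and quotients by closed stable normal subgroups, are again contraction groups. We call $G$ *simple* if $G\neq1$ and its only closed stable normal subgroups are $1$ and $G$.

For a finite group $F$, let $\Sigma(F)=F^{(-\mathbb N)}\times F^{\mathbb N_0}$ be the group of sequences $(f_k)_{k\in\mathbb Z}$ with $f_k=1$ for $k\ll0$. It has $F^{\mathbb N_0}$ as a compact open subgroup, and it is a contraction group under the right shift.

We prove the two main theorems of [GW1] in full.

**Theorem A.** *A contraction group is simple if and only if it is isomorphic to one of the following:*

- *(a) $\Sigma(F)$, for a finite simple group $F$ (possibly abelian);*
- *(b) $\mathbb Q_p^d$, $d\geq1$, with a contractive linear automorphism that leaves no non-zero proper subspace invariant.*

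*In particular, a simple contraction group is either a torsion group, as in (a), or torsion-free, as in (b).*

**Theorem B.** *In a contraction group $G$, the set $\operatorname{tor}(G)$ of torsion elements and the set $\operatorname{div}(G)$ of elements having an $n$-th root for every $n\geq 1$ are closed stable subgroups. As topological groups,*
$$G=\operatorname{tor}(G)\times\operatorname{div}(G),\qquad \operatorname{div}(G)=D_{p_1}\times\cdots\times D_{p_s}$$
*for certain primes $p_1,\dots,p_s$, where each $D_p$ is a stable, nilpotent $p$-adic Lie group. Moreover, $\operatorname{tor}(G)$ has finite exponent.*

### Previous work

Siebert [Si] reduced the study of locally compact contraction groups to the connected and the totally disconnected cases. Wang [Wa] proved that $p$-adic Lie contraction groups are unipotent algebraic groups.

The only complete proof of Theorems A and B that I know is the original one in [GW1]; see [Gl] for a survey. The papers [GW2, GW3] build on these theorems. Beaumont [Be] gave a short proof of the fixed-point theorem in [GW3], which concerns the further structure of the torsion factor.

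The original proof first establishes a Jordan–Hölder theorem. It proves Theorem A by three separate arguments, one of which uses the characterisation of $p$-adic Lie groups through pro-$p$ groups of finite rank. Theorem B then takes five more sections. These use a canonical series, profinite Sylow theory, automorphism groups of pro-$p$ groups, Wang's theorem, a cohomological reordering of composition factors, and coordinates of the second kind.

### What is new

The theorems are those of [GW1]; the contribution here is the proof. There are four simplifications.

1. **Properness.** Every injective continuous equivariant *map* between contraction groups is proper (Lemma 2). This takes a few lines and replaces the technical Proposition 3.1 of [GW1]. Since it applies to maps that are not homomorphisms, it also shows that extracting roots is continuous.
2. **A different case division.** We ask whether $G$ has a finite quotient, rather than whether it is abelian. One argument then produces both the abelian and the non-abelian shifts, and proves that they are simple.
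3. **The divisible part comes first.** A contraction group without finite quotients is shown directly to be nilpotent and uniquely divisible. Its $p$-adic structure then follows from the abelian case by the purely algebraic Mal'cev correspondence.
4. **A direct splitting.** A characteristic polynomial shows that torsion elements centralise the divisible part. The transfer then shows that they form a subgroup.

No result about contraction groups is assumed. Ideas taken from earlier work are credited and proved where they occur. The Jordan–Hölder theorem is not needed, but we recover it in Section 6.

### Standard facts used

We use Haar measure, Baire's theorem, and van Dantzig's theorem that compact open subgroups form a neighbourhood basis at $1$. Beyond these and elementary group theory, we need three textbook facts. Theorem A uses only the first.

**(R)** A locally compact Hausdorff topological vector space over $\mathbb Q_p$ is isomorphic to some $\mathbb Q_p^d$ [We, Ch. I, §2].

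**(S)** If $C$ is a central subgroup of finite index $n$ in a group $H$, then $h\mapsto h^n$ is a homomorphism $H\to C$, namely the transfer [Ro, 10.1.3].

**(M)** Let $D$ be an abstract nilpotent group that is *uniquely divisible*, meaning that $x\mapsto x^n$ is bijective for all $n\geq1$. Then the set $D$ is a nilpotent Lie algebra over $\mathbb Q$, with $qx=x^q$. The sum and bracket of $x$ and $y$ are given by fixed finite expressions in $x,y$, built from products and rational powers. The group law is recovered by the Baker–Campbell–Hausdorff formula. This is the Mal'cev correspondence [Kh, §10.1].

## 2. Gauges and properness

Call a compact open subgroup $W$ with $\alpha(W)\subseteq W$ a *gauge*, and put $W_n=\alpha^n(W)$ for $n\in\mathbb Z$. The first lemma is standard; compare [Si] and [GW1].

**Lemma 1.** *Let $G$ be a contraction group.*

*(a) $G$ has a gauge. For every gauge $W$, the subgroups $W_n$ cover $G$ and form a neighbourhood basis at $1$.*

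*(b) The integer $m(G)=[W:W_1]$ is independent of $W$, and equals $1$ only if $G=1$. If $N$ is a closed stable normal subgroup, then $m(G)=m(N)\,m(G/N)$.*

*Proof.* (a) For a compact open subgroup $U$, put $U^*=\bigcap_{n\geq0}\alpha^{-n}(U)$. This subgroup is compact, $\alpha(U^*)\subseteq U^*$, and $G$ is the increasing union of the $\alpha^{-n}(U^*)$. By Baire's theorem $U^*$ is open, so it is a gauge. Any gauge $W$ lies in some $\alpha^{-n}(U^*)$ by compactness, and then $W_n\subseteq U$. The $W_n$ cover $G$ because $\alpha$ is contractive.

(b) The index $[W:W_1]$ is the factor by which $\alpha^{-1}$ scales Haar measure, so it is independent of $W$. If it is $1$, all the $W_n$ coincide, and $G=1$ by (a). Finally, $W\cap N$ and $WN/N$ are gauges, and
$$[W:W_1]=[W:W_1(W\cap N)]\,[W_1(W\cap N):W_1]=[WN:W_1N]\,[W\cap N:W_1\cap N].\qquad\square$$

**Lemma 2.** *Let $f\colon G\to H$ be an injective continuous map between contraction groups, with $f\circ\alpha=\alpha\circ f$. Then $f$ is a homeomorphism onto a closed subset of $H$.*

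*Proof.* Let $W$ and $V$ be gauges of $G$ and $H$. Since $\alpha$ fixes $f(1)$, we have $f(1)=1$. The compact set $f(W\setminus W_1)$ therefore misses $1$, so it misses some $V_k$. Applying $\alpha^j$, we see that $f(W_j\setminus W_{j+1})$ misses $V_{j+k}$. As $G\setminus W_n=\bigcup_{j<n}(W_j\setminus W_{j+1})$, it follows that
$$f^{-1}(V_{n+k})\subseteq W_n\qquad(n\in\mathbb Z).$$
Every compact subset of $H$ lies in some $V_{n+k}$. So $f$ is proper, and hence a closed map. $\square$

**Corollary 3.** *(a) A morphism $\phi\colon G\to H$ has closed image and induces an isomorphism of contraction groups $G/\ker\phi\cong\phi(G)$.*

*(b) An abelian contraction group $A$ is torsion-free if and only if it is divisible.*

*Proof.* For (a), apply Lemma 2 to $G/\ker\phi\to H$. For (b), let $K$ be the kernel of the morphism $x\mapsto nx$. By (a) and Lemma 1,
$$m(K)\,m(nA)=m(A)=m(nA)\,m(A/nA).$$
Thus $K=0$ if and only if $nA=A$. $\square$

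Part (a) is [GW1, Corollary 3.6].

## 3. The dichotomy

A *finite quotient* will mean a non-trivial quotient by an open normal subgroup of finite index.

### Groups with a finite quotient

Let $\pi\colon\Sigma(F)\to F$ be the $0$-th coordinate. The next proof uses the group of leading coefficients, a device familiar from the theory of group shifts [Ki].

**Lemma 4.** *Let $F$ be a finite simple group, and let $H\neq1$ be a closed stable subgroup of $\Sigma(F)$. If $\pi$ maps the normaliser of $H$ onto $F$, then $H=\Sigma(F)$. In particular, $\Sigma(F)$ is simple.*

*Proof.* Let $\Sigma_n$ be the normal subgroup of sequences with $f_k=1$ for $k<n$. Shifting a non-trivial element of $H$ shows that $\pi(H\cap\Sigma_0)\neq1$. By hypothesis this subgroup is normal in $F$, so it equals $F$. Hence $H\Sigma_0=H\Sigma_1$. Shifting again, we find that all the groups $H\Sigma_n$ coincide. Their union is $\Sigma(F)$, and their intersection is $\overline H=H$. $\square$

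**Proposition 5.** *If a contraction group $G$ has a finite quotient, then $G/K\cong\Sigma(F)$ for some closed stable normal subgroup $K$ and some finite simple group $F$.*

*Proof.* Choose a continuous homomorphism $\psi$ from $G$ onto a finite simple group $F$. As in [GW1, Theorem 6.5], put
$$\eta(x)=\bigl(\psi(\alpha^{-k}(x))\bigr)_{k\in\mathbb Z}.$$
The entries are trivial for $k\ll0$, so $\eta$ is a homomorphism $G\to\Sigma(F)$. It intertwines $\alpha$ with the right shift. It maps a gauge contained in $\ker\psi$ continuously into $F^{\mathbb N_0}$, so it is a morphism.

By Corollary 3(a), $\eta(G)$ is closed and isomorphic to $G/\ker\eta$. Since $\pi(\eta(G))=F$, Lemma 4 gives $\eta(G)=\Sigma(F)$. $\square$

### Groups without finite quotients

**Proposition 6.** *A contraction group $G\neq1$ without finite quotients has non-trivial centre.*

*Proof.* Let $W$ be a gauge and put $N=\bigcap_{g\in G}gWg^{-1}$. This is a compact normal subgroup, and $\alpha(N)=\bigcap_g gW_1g^{-1}\subseteq N$.

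*Step 1: $N\neq1$.* For $n\geq0$, let
$$U_n=\bigcap_{g\in W_{-n}}gWg^{-1},$$
the largest subgroup of $W$ normalised by $W_{-n}$. It is open, because $[W_{-n}:W]$ is finite.

Suppose that $U_n\subseteq W_1$. Then $\alpha^{-1}(U_n)$ lies in $W$ and is normalised by $W_{-n-1}\supseteq W_{-n}$, so $\alpha^{-1}(U_n)\subseteq U_n$. This gives $G=\bigcup_{k\geq0}\alpha^{-k}(U_n)\subseteq W_1$, contradicting $m(G)>1$.

The compact sets $U_n\setminus W_1$ are therefore non-empty. They decrease, so their intersection $N\setminus W_1$ is non-empty.

*Step 2: $[N:\alpha(N)]$ is finite.* Each $NW_k$ is itself a gauge, so $[NW_k:\alpha(N)W_{k+1}]=m(G)$. Hence the subgroups $N\cap\alpha(N)W_{k+1}$ have index at most $m(G)$ in $N$. They decrease, so they are eventually equal to their intersection, which is $\alpha(N)$.

*Step 3: $N$ is central.* For each $k\geq 0$, the group $G$ acts by conjugation on the finite group $N/\alpha^k(N)$. The kernel of this action is closed and has finite index, so it is open. By hypothesis it is all of $G$. Thus $[G,N]\subseteq\bigcap_k\alpha^k(N)=1$. $\square$

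Step 1 is a condensed form of the argument for [GW1, Proposition 4.1]. The actions in Step 3 also appear in [GW1, §§6 and 11].

## 4. Proof of Theorem A

**Lemma 7.** *A divisible abelian contraction group $A$ is a finite topological direct sum of subgroups $A_p\cong\mathbb Q_p^{d_p}$, for distinct primes $p$. Every continuous endomorphism of $A$ preserves each $A_p$ and is $\mathbb Q_p$-linear on it.*

*Proof.* Let $W$ be a gauge and $m=m(A)$. The group $W_n/W_{n+k}$ has order $m^k$. Hence $W_n=\varprojlim_k W_n/W_{n+k}$ is a topological module over
$$\varprojlim_k\mathbb Z/m^k\mathbb Z=\prod_{p\mid m}\mathbb Z_p.$$
These module structures agree, since $\mathbb Z$ is dense in this ring. So $A=\bigcup_nW_n$ is a topological module too. The idempotents of the ring split $A$ into a direct sum of locally compact $\mathbb Z_p$-modules $A_p$.

By Corollary 3, multiplication by $p$ is a homeomorphism of $A$, and hence of $A_p$. So $A_p$ is a topological vector space over $\mathbb Q_p$, and (R) applies.

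Finally, $A_p=\{x\in A:p^kx\to0\}$, so continuous endomorphisms preserve $A_p$. They are linear on it because $\mathbb Q$ is dense in $\mathbb Q_p$. $\square$

**Lemma 8.** *An abelian contraction group $A$ without finite quotients is uniquely divisible.*

*Proof.* Let $p$ be a prime and $W$ a gauge. By Corollary 3(a), $pA$ is closed. If $pA\neq A$, then some $A/(pA+W_n)$ is a non-zero discrete vector space over $\mathbb F_p$, and so has a quotient of order $p$. This is excluded. Thus $A$ is divisible, and it is torsion-free by Corollary 3(b). $\square$

**Proof of Theorem A.** Let $G$ be simple. If $G$ has a finite quotient, then $G\cong\Sigma(F)$ with $F$ finite simple, by Proposition 5.

Otherwise the centre of $G$ is non-trivial by Proposition 6, so $G$ is abelian. By Lemmas 8 and 7 and simplicity, $G\cong\mathbb Q_p^d$ for one prime $p$, and $\alpha$ is linear. An invariant subspace is closed and, by finite dimension, stable. It is therefore $0$ or $G$.

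Conversely, the groups in (a) are simple by Lemma 4. In case (b), a closed stable subgroup is torsion-free, hence divisible by Corollary 3(b). It is thus a closed $\mathbb Q$-subspace, hence a $\mathbb Q_p$-subspace, and so equals $0$ or $\mathbb Q_p^d$. $\square$

## 5. Proof of Theorem B

**Proposition 9.** *Let $D$ be a contraction group without finite quotients.*

*(a) $D$ is nilpotent and uniquely divisible.*

*(b) $D$ is a finite topological direct product of $p$-adic Lie groups $D_p$, each of which is a space $\mathbb Q_p^{d_p}$ with a polynomial group law. Every continuous automorphism of $D$ preserves each $D_p$ and acts linearly on it.*

*Proof.* (a) We induct on $m(D)$. By Lemma 8 we may assume that $D$ is not abelian. Let $Z$ be the centre of $D$, and let $Z_2/Z$ be the centre of $D/Z$. Proposition 6, applied to $D/Z$, gives $Z_2\neq Z$. Hence
$$A=\overline{[Z_2,D]}$$
is a non-trivial closed stable central subgroup.

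As in the proof of Grün's lemma, each $y\in Z_2$ gives a continuous homomorphism $D\to A$, $x\mapsto[y,x]$. The images of these homomorphisms generate a dense subgroup of $A$, and any continuous homomorphism from $A$ to a finite group kills them all. So $A$ has no finite quotients, and it is uniquely divisible by Lemma 8.

By induction, $D/A$ is nilpotent and uniquely divisible. Thus $D$ is nilpotent. Given $n\geq 1$, any $x\in D$ can be written as $x=y^na=(ya^{1/n})^n$ with $y\in D$ and $a\in A$. If $x^n=y^n$, then $x=ya$ with $a\in A$ and $a^n=1$, so $x=y$.

(b) By (a) and Lemma 2, each power map $x\mapsto x^n$, $n\geq1$, is a homeomorphism of $D$. So rational powers are continuous, and hence so are the Lie algebra operations given by (M). Every automorphism of the group $D$, in particular $\alpha$, respects these operations. Thus $(D,+)$, with the same topology, is a divisible abelian contraction group.

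Lemma 7 now gives $(D,+)=\bigoplus_pD_p$ with $D_p\cong\mathbb Q_p^{d_p}$, and it gives the assertion about automorphisms. Applied to the endomorphisms $\operatorname{ad}x$, it also shows that each $D_p$ is an ideal on which the bracket is $\mathbb Q_p$-bilinear. The Baker–Campbell–Hausdorff product is therefore computed componentwise, and it is polynomial on each $D_p$. Inversion is $x\mapsto-x$. $\square$

**Proof of Theorem B.** Apply Proposition 5 repeatedly, for as long as the current subgroup has a finite quotient. The integer $m$ drops at each step, so we obtain a finite chain of closed stable subgroups
$$G=G_0\triangleright G_1\triangleright\cdots\triangleright G_r=D,\qquad G_{i-1}/G_i\cong\Sigma(F_i),$$
where $D$ has no finite quotients. Proposition 9 applies to $D$. Put $T=\operatorname{tor}(G)$ and $e=|F_1|\cdots|F_r|$. Then $x^e\in D$ for all $x\in G$.

*Step 1: identification of $D$ and $T$.* Since $D$ is divisible,
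$$D\subseteq\operatorname{div}(G)\subseteq\{x^e:x\in G\}\subseteq D.$$
So $D=\operatorname{div}(G)$, and in particular $D$ is normal. Since $D$ is torsion-free, $T\cap D=1$ and $T=\{x:x^e=1\}$. Thus $T$ is a closed stable subset.

*Step 2: $G=TD$.* Given $x\in G$, let $d$ be the unique element of $D$ with $d^e=x^e$. By uniqueness, $xdx^{-1}=d$. Hence $(xd^{-1})^e=1$.

*Step 3: $T$ centralises $D$.* For $g\in G$, let $\rho(g)$ be the linear map of $D_p$ given by conjugation by $g$. Let $\beta=\alpha|_{D_p}$, which is also linear. Then
$$\beta^n\rho(g)\beta^{-n}=\rho(\alpha^n(g))\longrightarrow I.$$
The characteristic polynomial is continuous and invariant under conjugation, so that of $\rho(g)$ is $(X-1)^{d_p}$. (This is the usual proof that contracted matrices are unipotent; compare [Wa].) If $g\in T$, then also $\rho(g)^e=I$. In characteristic $0$, the root $1$ of $X^e-1$ is simple, so $\rho(g)=I$.

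*Step 4: $T$ is a subgroup.* First note that a finitely generated subgroup of $\Sigma(F)$ is finite. Indeed, it has only finitely many homomorphisms to $F$, so finitely many coordinates separate its elements.

Let $x,y\in T$ and $H=\langle x,y\rangle$. If $H\cap G_{i-1}$ has finite index in $H$, then it is finitely generated, so its image in $\Sigma(F_i)$ is finite. Then $H\cap G_i$ also has finite index in $H$. By induction, $n=[H:H\cap D]$ is finite.

By Step 3, $H\cap D$ is central in $H$. By (S), $h\mapsto h^n$ is a homomorphism from $H$ to the torsion-free group $H\cap D$. It kills $x$ and $y$, so it is trivial. Hence $H\subseteq T$.

By Steps 1–4, multiplication $T\times D\to G$ is a bijective morphism. It is a topological isomorphism by Corollary 3(a). The required decomposition of $D$ is Proposition 9. $\square$

## 6. The Jordan–Hölder theorem

For completeness we also recover [GW1, Theorem 3.3]. A *series* is a chain $1=G_0\triangleleft\cdots\triangleleft G_n=G$ of closed stable subgroups. A *composition series* is a series without repetitions that has no proper refinement.

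**Corollary 10.** *Every contraction group has a composition series, and any two series have refinements whose factors are isomorphic up to order. In particular, the composition factors are unique up to order and isomorphism. The same holds if only series of normal subgroups of $G$ are allowed, and the isomorphisms then also respect conjugation by $G$.*

*Proof.* By Lemma 1(b), a series without repetitions has length at most $\log_2m(G)$. This gives existence.

If $H$ and $K$ are closed stable subgroups and $K$ normalises $H$, then $HK$ is closed, being the image of the morphism $H\rtimes K\to G$. So, for two series $(G_i)$ and $(H_j)$, the terms of Schreier's refinements are closed and stable. By the proof of Zassenhaus's lemma [Ro, 3.1.1–3.1.2], the natural maps from $G_i\cap H_j$ onto the corresponding factors
$$\frac{G_{i-1}(G_i\cap H_j)}{G_{i-1}(G_i\cap H_{j-1})}\qquad\text{and}\qquad\frac{H_{j-1}(G_i\cap H_j)}{H_{j-1}(G_{i-1}\cap H_j)}$$
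have the same kernel. By Corollary 3(a), these factors are isomorphic contraction groups. If all $G_i$ and $H_j$ are normal in $G$, then so are the new terms, and the natural maps respect conjugation. $\square$
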